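# The one-clock interval-bound problem is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2008, Bouyer, Fahrenberg, Larsen, Markey and Srba asked whether one can decide if a one-clock weighted timed automaton has an infinite run whose energy stays in a given interval. We prove that the problem is decidable, and PSPACE-complete. The same holds for reachability and Büchi objectives, with strict guards, and with or without time divergence. The result also allows discrete energy updates on edges that reset the clock or have a one-point guard. With unrestricted updates, we prove that reachability becomes undecidable. The main tool is the head–leaps–tail shape of extremal schedules, introduced by Mousa, Schewe and Wojtczak for multi-mode systems.

## 1. Problem and results

A *one-clock weighted timed automaton* has finitely many locations and edges, a clock $c$, and an energy variable $w$.

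- Each location has an integer *rate* and an *invariant*. A delay $d\ge0$ in a location of rate $r$ adds $d$ to $c$ and $rd$ to $w$.
- Each edge has a *guard*, may reset $c$ to $0$, and adds an integer *update* to $w$.

Guards and invariants are intervals of clock values, with integer or infinite endpoints that may be open or closed. The input also contains integers $0\le w_0\le U$. All numbers are in binary. Rational data reduce to this case by scaling.

A *run* starts in the initial location with $c=0$ and $w=w_0$, and alternates delays and edges. It must respect guards and invariants and **keep $w$ in $[0,U]$ throughout**. An infinite run is *divergent* if its delays sum to infinity. We consider three questions.

- **Infinite run:** is there an infinite run?
- **Reachability:** does some run reach a given location?
- **Büchi:** is there an *accepting* run, that is, one entering a given set $F$ of locations infinitely often?

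### Previous results

The infinite-run question is the *existential interval-bound problem* of Bouyer et al. [4], whose timed model has rates but no updates. They solved the one-clock problem with only a lower bound, and proved the two-player problem with both bounds undecidable. They left the one-player, one-clock problem with both bounds open. The best results we know are the following.

- The one-clock problem is decidable with only a lower bound, even with updates [3, 7]. It is also decidable with a weak upper bound, where surplus energy is discarded [4, 6].
- With both bounds, the problem is PSPACE-complete for untimed automata ([8]; see [5, Table 1]) and for integer delays [16].
- With both bounds, two clocks and updates, it is undecidable ([13]; see [1]).
- Bacci et al. [1] prove decidability for *flat segmented* automata with closed guards. These may have several clocks and updates, but no nested cycles.

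### New results

Call an edge *loose* if it has a nonzero update, does not reset the clock, and has a guard containing more than one point. The automata of [4] have no loose edges.

**Theorem 1.** For one-clock weighted timed automata without loose edges, the infinite-run, reachability and Büchi problems are PSPACE-complete. The infinite-run and Büchi problems remain PSPACE-complete when runs must be divergent.

This settles the problem of [4], with no restriction on the control graph. For reachability and Büchi objectives, the hypothesis on edges cannot be dropped.

**Theorem 2.** If loose edges are allowed, one-clock reachability is undecidable, and hence so is the Büchi problem. This holds for a fixed automaton with closed guards and a fixed $U$, with a rational $w_0$ as the only input.

### The idea

Mousa, Schewe and Wojtczak [15] minimise cost in systems with constant rates and no guards. They stretch and shrink delays until almost every turning point lies on the boundary of the safe interval. The resulting schedule has a *head*, a sequence of full *leaps* across the interval, and a *tail*.

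We apply this stretching within a single time unit. Only the head depends on the initial energy, and only the tail depends on the final energy. As a result, between unit cells of energy values, an arbitrarily long path acts either as a translation or as **one linear inequality** (Section 3). A system of such steps can be made monotone (Section 4). Monotone systems can be analysed in small space (Section 5).

Section 6 treats divergence and hardness. Section 7 proves Theorem 2. Everything we need from [15] is proved below.

## 2. Cutting runs into steps

Until Section 7 there are no loose edges. Until Section 6 we do not require divergence.

It suffices to treat the Büchi problem. For infinite runs, take $F$ to be all locations. For reachability, add an edge from the target to a sink $\top$ with rate $0$ and a resetting self-loop, and take $F=\{\top\}$.

Call an edge *silent* if it has update $0$ and no reset. We make two changes to the automaton, neither of which affects the answer.

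**Zeno tails.** The clock constants cut $(0,\infty)$ into open intervals. Suppose $q\in F$ lies on a cycle of silent edges whose guards and invariants all contain one such interval $J$. Then add a resetting edge with guard $J$ from $q$ to an accepting sink as above. This is sound, because the cycle could be repeated forever with zero delays.

An accepting run whose clock eventually stays inside one interval $(k,k+1)$ eventually uses only silent edges, so it can be diverted to the sink. We may therefore ignore such runs.

**Padding.** Split each resetting edge in two. The first part is silent, has the original guard, and enters a new *padding location* with rate $0$ and no invariant. The second part is unguarded and performs the reset and the update. By waiting in padding locations, we may assume that all resets occur at integer clock values. Since there are no loose edges, all non-silent edges are then taken at integer clock values.

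Now cut a run whenever the clock is an integer. This gives infinitely many *steps*, each of one of two kinds.

1. An edge taken at an integer clock value.
2. A *phase*, in which the clock goes from an integer $k$ to $k+1$. A phase follows silent edges through locations $q_1,\dots,q_m$, where $m\ge1$ and all guards and invariants contain $(k,k+1)$. Its delays satisfy
$$d_i\ge0,\qquad d_1,d_m>0,\qquad \textstyle\sum_i d_i=1.$$

*Mark* a step if it takes an edge into $F$. An accepting run exists if and only if there is an infinite sequence of steps with infinitely many marks.

Clock values above the largest constant $M$ are indistinguishable. So we record $k$ in $\{0,\dots,M+1\}$.

## 3. One time unit is one inequality

Fix the rates $r_1,\dots,r_m$ along a phase, and put $r_-=\min r_i$ and $r_+=\max r_i$. For $T\ge0$, let $D_T$ be the set of $(x,y)\in[0,U]^2$ such that some nonnegative delays with sum $T$ lead from energy $x$ to energy $y$ within $[0,U]$.

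Call the rate sequence a *zigzag* if it contains both signs and no zero. Split a zigzag into its $g\ge2$ maximal blocks of constant sign, and let $a_j$ be the least absolute rate in block $j$. Define
$$
\mathrm{head}(x)=\begin{cases}U-x&\text{if block 1 rises,}\\ x&\text{if it falls,}\end{cases}
\qquad
\mathrm{tail}(y)=\begin{cases}y&\text{if block $g$ rises,}\\ U-y&\text{if it falls,}\end{cases}
$$
$$
L=\sum_{1<j<g}\frac U{a_j},\qquad
\Phi(x,y)=\frac{\mathrm{head}(x)}{a_1}+L+\frac{\mathrm{tail}(y)}{a_g}.
$$
For all other rate sequences, put $\Phi=\infty$.

**Lemma 3 (head, leaps, tail).** A point $(x,y)\in[0,U]^2$ lies in $D_T$ if and only if
$$r_-T\le y-x\le r_+T\qquad\text{and}\qquad T\le\Phi(x,y).$$

*Proof.* The first condition is clearly necessary. In a zigzag, the first block covers distance at most $\mathrm{head}(x)$, each middle block at most $U$, and the last at most $\mathrm{tail}(y)$. Block $j$ moves at speed at least $a_j$. So the second condition is necessary too.

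Conversely, assume both conditions. If the rates do not have both signs, mix $r_-$ and $r_+$ to obtain displacement $y-x$ in time $T$. The energy is monotone, so it stays in $[0,U]$.

If both signs occur, we can go directly from $x$ to $y$ at rate $r_-$ or $r_+$, in time at most $T$. If some rate is zero, spend the remaining time there.

Otherwise the sequence is a zigzag. Use only the slowest rate of each block, and stretch every turning point to $0$ or $U$. This leads from $x$ to $y$ in time exactly $\Phi(x,y)\ge T$. The admissible delay vectors from $x$ to $y$ form a convex set. Hence some convex combination of the direct and the stretched schedules takes time $T$. ∎

For example, rates $-3,6,-6$ with $U=3$ give $D_1=\{y\le2x\}$. So a phase can multiply the energy, but only in the sense of an inequality. The next lemma shows that this is always the case.

A *cell* is a set $\{j\}$ or $(j,j+1)$ contained in $[0,U]$, where $j$ is an integer. Let $R\subseteq D_1$ be the energy relation of the phase, which also requires $d_1,d_m>0$. If $r_-=r_+$, then $R$ is the translation $y=x+r_1$, restricted to $[0,U]^2$.

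**Lemma 4.** Suppose $r_-<r_+$, and let $Q$ be a product of two cells. Then $R\cap Q$ is defined within $Q$ by one linear inequality, which may be strict or trivial.

*Proof.* We first show that $D_1\cap Q=\{p\in Q:\varphi(p)\ge0\}$ for some affine function $\varphi$.

Each of the inequalities $r_-\le y-x$ and $y-x\le r_+$ has a constant truth value on $Q$, unless $Q$ is an open square whose diagonal lies on the corresponding line. If neither exception occurs, only $\Phi\ge1$ remains, and we are done.

Otherwise $U\ge1$, and the diagonal of $Q$ lies on $y-x=r$ for exactly one $r\in\{r_-,r_+\}$. It suffices to show that $\Phi\ge1$ throughout $Q$. We may assume that the sequence is a zigzag. By the symmetry $w\mapsto U-w$, we may also assume that its first block rises. There are three cases.

- *The last block falls.* Then $\Phi$ decreases in both variables, so its infimum on $Q$ is its value at the upper right corner. That corner lies on $y-x=r$. It belongs to $D_1$, since we can spend the whole time unit at rate $r$. Thus $\Phi\ge1$ there.
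- *The last block rises and $r=r_+$.* We have $a_1,a_g\le r_+$, and $y-x>r_+-1$ on $Q$. Hence $\Phi\ge(U-x+y)/r_+\ge1$.
- *The last block rises and $r=r_-$.* There is a falling middle block, so $\Phi\ge U/|r_-|$. This is at least $1$, because the line $y-x=r_-$ meets $[0,U]^2$.

This gives $\varphi$. It remains to impose $d_1,d_m>0$. Convex combinations of delay vectors show that
$$p\in R,\ p''\in D_1\quad\Longrightarrow\quad [p,p'')\subseteq R.$$
Let $p\in R\cap Q$ and $p'\in Q$, and suppose that $\varphi(p')>0$ or $\varphi(p')=\varphi(p)=0$. Since $Q$ is relatively open, the segment from $p$ to $p'$ extends slightly beyond $p'$ within $D_1\cap Q$. Hence $p'\in R$.

It follows that $R\cap Q$ is $\emptyset$, $Q\cap\{\varphi>0\}$ or $Q\cap\{\varphi\ge0\}$. ∎

**Computing the inequalities.** A point $(x,y)\in[0,U]^2$ lies in $R$ exactly when
$$\exists d,d'>0:\quad d+d'\le1,\quad (x+r_1d,\ y-r_md')\in D_{1-d-d'}.$$
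By Lemma 3, this linear formula depends only on a *summary* of the path. The summary consists of $r_1,r_m,r_-,r_+$, whether a zero rate occurs, and, if none does, $a_1$, $a_g$ and $\min(L,1)$. (For a single block, $L=0$.)

The denominator of $L$ divides the product of the automaton's nonzero rates. So a summary has polynomially many bits. It can be updated when the path is extended by an edge. By Savitch's theorem, we can therefore decide in polynomial space whether there is a phase with given endpoints, summary and mark.

Given the summary and $Q$, the proof of Lemma 4 yields $\varphi$. Linear feasibility tests then select among the three alternatives in polynomial time.

## 4. Reduction to a monotone graph

We consider finite directed multigraphs with an initial node and some marked arcs, in which every arc carries a relation on $(0,1)$. A *state* is a node together with a value in $(0,1)$. A *trace* is a path with a value at each position, such that consecutive values satisfy the relation on the arc between them. A trace is *accepting* if it starts at the initial node, with any value, and uses infinitely many marked arcs.

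Build such a graph $G$ as follows. Its nodes are triples $(q,k,A)$, where $q$ is a location whose invariant contains $k$, and $A$ is a cell. The initial node has $k=0$ and $A=\{w_0\}$.

If $A=(j,j+1)$, the value $\xi$ stands for energy $j+\xi$. If $A$ is a point, the value is a dummy that occurs in no inequality. By Section 3, the steps give two kinds of arcs:

- *copy arcs* $\xi'=\xi$, from edges and from phases with $r_-=r_+$;
- *inequality arcs*, carrying one linear inequality in $\xi$ and $\xi'$.

The automaton has an accepting run if and only if $G$ has an accepting trace. The graph $G$ has exponential size and can be written out in polynomial space.

A relation $S$ on $(0,1)$ is *monotone* if $(z,z')\in S$ remains true when $z$ is raised and $z'$ is lowered. Unions and compositions of monotone relations are monotone.

Put $\xi^+=\xi$ and $\xi^-=1-\xi$. For each inequality arc, choose signs $\sigma,\sigma'$ such that its relation, written in the coordinates $(\xi^\sigma,\xi'^{\sigma'})$, is a monotone relation $S$. This is possible because there is only one inequality.

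Define a graph $H$ whose nodes are pairs $(v,\pm)$, with $v$ a node of $G$. Its initial node is that of $G$, with sign $+$. Its arcs are of three types, and inherit their marks from $G$.

1. A copy arc $v\to v'$ gives arcs $(v,\sigma)\to(v',\sigma)$ for both signs $\sigma$, with relation $z'\le z$.
2. An inequality arc $v\to v'$ gives an arc $(v,\sigma)\to(v',\sigma')$ with relation $S$.
3. The same inequality arc also gives an arc $(v,-\sigma)\to(v',\sigma')$ with relation $\{(z,z'):\exists z_0\ (z_0,z')\in S\}$.

All relations in $H$ are monotone.

**Lemma 5.** $G$ has an accepting trace if and only if $H$ has one.

*Proof.* A trace of $G$ gives a trace of $H$ by tracking the current sign $\sigma$ and using the value $\xi^\sigma$.

Conversely, cut a trace of $H$ at its arcs of types 2 and 3. Each resulting segment, finite or infinite, has a constant sign. Let $z$ be its first value. Give all its states the common value
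$$
z^*=\begin{cases}\min(z,1-z_0)&\text{if the segment is left by a type 3 arc with witness } z_0,\\ z&\text{otherwise.}\end{cases}
$$
Convert $z^*$ back to the coordinate $\xi$ using the sign of the segment. All copy arcs of $G$ are now satisfied.

Consider the relation $S$ of an inequality arc. Its output has not increased, because $z^*\le z$. Its input has not decreased: for type 2, $z$ is at least the last value of the segment, and for type 3, $1-z^*\ge z_0$. By monotonicity, every inequality arc is satisfied. ∎

## 5. Monotone graphs in polylogarithmic space

**Proposition 6.** Let $H$ be a graph of bit size $n$ whose relations are monotone, each given by a rational linear formula with boundedly many atoms. Whether $H$ has an accepting trace can be decided in space $(\log n)^{O(1)}$.

Our graph $H$ has exponential size, and each of its bits can be recomputed in polynomial space. So Proposition 6 gives the upper bound in Theorem 1 when divergence is not required.

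### A finite criterion

Let $H$ have $N$ nodes, and let $\ell$ be the least power of two with $\ell\ge4N+1$. A trace is *short* if it has between $1$ and $\ell$ arcs. Let $P_{uv}$ relate the first and last values of short traces from $u$ to $v$. Let $P^\bullet_{uv}$ do the same for short traces containing a marked arc. These relations are monotone and semilinear.

Call a state $(v,z)$ *free* if $z_1<z<z_2$ for some $(z_1,z_2)\in P_{vv}$. The free values at $v$ form an open semilinear set. Call its connected components *pools*.

By monotonicity, any two values in such an interval $(z_1,z_2)$ are related by $P_{vv}$. A compact subinterval of a pool is covered by finitely many of these intervals. Hence **every state of a pool can reach every other state of that pool**.

**Shortening.** *Any finite trace can be replaced by one with the same first and last states that, when cut at its free states, falls into parts of at most $2N$ arcs.*

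To prove this, take a shortest trace between the two states. If it is nonempty, split it into blocks of $N$ arcs, followed by a last block of between $1$ and $N$ arcs. In each block except the last, some node occurs twice, first with value $z_1$ and then with value $z_2$.

If $z_1\ge z_2$, monotonicity of the next arc lets us delete the cycle, contradicting minimality. So $z_1<z_2$. Traverse the cycle twice, passing through a value strictly between $z_1$ and $z_2$. Monotonicity permits this. The inserted state is free and lies within $N$ arcs of both ends of the modified block. This proves the statement.

The *pool graph* has as vertices the pools and a *source*, which consists of all states at the initial node. It has an arc from a vertex $X$ to a pool $Y$ if a short trace leads from some state of $X$ to some state of $Y$. The arc is marked if some such trace contains a marked arc.

Call $(v,z)$ *sustainable* if $z$ lies in an interval $J$, of the form $(\theta,1)$ or $[\theta,1)$, such that every element of $J$ has a $P^\bullet_{vv}$-successor in $J$.

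**Claim.** $H$ has an accepting trace if and only if one of the following holds.

(a) The pool graph has a cycle that contains a marked arc and is reachable from the source.

(b) A short trace leads to a sustainable state from a state of the source, or from a state of a pool reachable from the source.

*Proof.* Each condition gives an accepting trace, since we can move freely within pools.

Conversely, take an accepting trace. Designate infinitely many uses of one marked arc $e$, and let $v$ be the node it leaves. Shorten the parts between consecutive designated uses.

Suppose the resulting trace has infinitely many free states. Then some pool $X$ is visited infinitely often. So there are traces from the source to $X$, from $X$ to the state before some use of $e$, and from the state after that use back to $X$. Shorten these three traces, and cut at free states. The part containing that use of $e$ has at most $4N+1$ arcs, and the other parts have at most $2N$. This gives (a).

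Otherwise, the designated uses of $e$ are eventually at most $2N+1$ arcs apart. The values $z_1,z_2,\dots$ before these late uses satisfy $(z_i,z_{i+1})\in P^\bullet_{vv}$. By monotonicity, $J=\bigcup_i[z_i,1)$ shows that each $(v,z_i)$ is sustainable. If $v$ is the initial node, (b) is immediate. If not, shortening the trace to $(v,z_1)$ gives (b). ∎

### Evaluating the criterion

We compute $P$ and $P^\bullet$ by repeated squaring. The method follows the parallel algorithm of Lueker, Megiddo and Ramachandran [12] for systems with two variables per inequality.

A *table* for a monotone relation $S$ partitions $(0,1)$ into intervals, called *pieces*, which may be points. On each piece,
$$S(z)=\{z'\in(0,1):z'\lhd f(z)\},$$
where $f$ is affine with values in $[0,1]$, and $\lhd$ is a fixed one of $<$ and $\le$. The function $f$ is nondecreasing on all of $(0,1)$.

*Union.* A union of $m$ tables, each with at most $p$ pieces, has a table with $O(m^3p)$ pieces. Take the common refinement and cut wherever two affine bounds cross.

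*Composition.* If $S$ and $S'$ have $p$ and $p'$ pieces, then "$S$ followed by $S'$" has a table with $O(p+p')$ pieces. Refine the pieces of $S$ according to the position of $f(z)$ relative to the endpoints of the pieces of $S'$. Since $f$ is nondecreasing, this gives $O(p+p')$ intervals.

On each such interval, one of two things happens. Either $f$ is constant, and then so is the composite. Or $f(z)$ stays in the interior of one piece of $S'$, with bound $f'$, and then the composite has bound $f'\circ f$. That bound is non-strict exactly when the bound of $S'$ is non-strict and, in addition, either the bound of $S$ is non-strict or $f'$ is constant.

Start with the unions of parallel arcs. One round of unions and compositions doubles the permitted trace length, for both $P$ and $P^\bullet$. After $\log_2\ell=O(\log n)$ rounds we have the required relations.

Each round multiplies the number of pieces by $n^{O(1)}$. Each new number comes from boundedly many old numbers by boundedly many arithmetic operations, so bit lengths grow by a constant factor per round. (We do not reduce fractions.) All tables therefore have size $n^{O(\log n)}$.

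A round only enumerates tuples of bounded length, performs arithmetic and comparisons, and sorts. It can be carried out in space polylogarithmic in its input size. Composing the $O(\log n)$ rounds, and recomputing intermediate bits on demand, takes space $(\log n)^{O(1)}$.

The free states, the sustainable states, and the existence of short traces between these sets are defined from the tables by formulas with boundedly many real quantifiers. Ferrante–Rackoff elimination [9] removes one quantifier by substituting polynomially many test terms, which can be done in logarithmic space. So the pool graph, and the vertices that witness (b), can be computed in space $(\log n)^{O(1)}$.

Savitch's theorem now decides (a) and (b) within the same bound. This proves Proposition 6. ∎

## 6. Divergence and hardness

Divergence is handled by a second stretching argument. Let $\rho\ge1$ be an integer bounding all absolute rates, and put $\varepsilon=1/(8\rho)$.

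**Lemma 7.** If there is a divergent accepting run, then there is an accepting run in which the clock infinitely often traverses a whole interval of the form $[k\varepsilon,(k+1)\varepsilon]$, with $k$ an integer.

*Proof.* Suppose the given run lacks this property. Then it has infinitely many resets, and eventually its clock stays below $\varepsilon$. In that tail, replacing positive delays by other positive delays preserves all guards and invariants, provided the clock stays below $1$.

It suffices to find, arbitrarily late, a change to finitely many positive delays with these properties:

- it makes some delay at least $\varepsilon$, and its increases total at most $1/2$;
- it respects the energy bounds and leaves all later energies unchanged.

We then make infinitely many such changes, separated by resets.

If infinitely many positive delays have rate $0$, lengthen a late one by $1/4$.

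Otherwise, let $\tilde w$ be the energy minus the sum of the updates so far. This is a continuous function of time, congruent to $w$ modulo $1$. Its slopes eventually have absolute value in $[1,\rho]$. Moving a value of $\tilde w$ in $(j,j+1)$ to any point of $[j,j+1]$ preserves the energy bounds.

A local maximum of $\tilde w$ with fractional part in $(0,3/4]$ can be raised by $1/4$, by stretching the two adjacent positive delays. A local minimum with fractional part in $[1/4,1)$ can be lowered in the same way. Each stretched delay grows by between $1/(4\rho)$ and $1/4$, as required.

Suppose neither kind of extremum occurs arbitrarily late. Then, arbitrarily late, $\tilde w$ passes monotonically through some interval $[j+1/4,j+3/4]$. Indeed, if $\tilde w$ is eventually monotone, then it is unbounded, by divergence. If not, it repeatedly rises from a minimum in some $[j,j+1/4)$ to a maximum above $j+3/4$.

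Each delay changes $\tilde w$ by less than $1/8$. So the delays covering such a passage keep $\tilde w$ inside $(j,j+1)$, and their total displacement is at least $1/2$. Shrink them by a common factor so as to save displacement $1/4$, and give that displacement to one of them. This change has the required properties. ∎

Multiply the clock constants, the updates, $U$ and $w_0$ by $8\rho$, so that $\varepsilon$ becomes $1$. Apply padding, but do not add the edges for Zeno tails.

By Lemma 7, a divergent accepting run exists if and only if some sequence of steps has both infinitely many marks and infinitely many phases that avoid padding locations. One extra bit in the nodes of $G$ merges these two Büchi conditions. Sections 3–5 then apply unchanged.

**Hardness.** For finite graphs with binary edge weights and energy confined to $[0,U]$, reachability and the existence of an infinite path are PSPACE-hard ([8]; see [5, Table 1] for the latter form). Simulate an edge of weight $u$ by spending exactly one time unit in a location of rate $u$. This uses no updates, and all infinite runs diverge. The proof of Theorem 1 is complete. ∎

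## 7. Loose edges give undecidability

A loose edge can force a turning point onto the boundary. This removes the freedom to shrink and stretch, so a phase can compute an exact affine map. We first show that such maps suffice for undecidability, even on a bounded interval.

A *register machine* is a finite directed graph whose edges carry maps $x\mapsto\mu x+\nu$, with rational $\mu>0$ and $\nu$. It has no tests.

Over the integers, reachability for affine register machines is PSPACE-complete [10]. Quartz et al. [17] recently proved reachability undecidable for rational fractional-linear maps, also using prime valuations. Their simulation uses non-affine maps, whereas we need affine maps and a bounded register. Our device of laying markers and cancelling them later is inspired by the wreath-product constructions in [11].

**Proposition 8.** There are a register machine with nodes *start* and *stop*, an integer $K$, and computable rationals $x_n\in[-K,K]$ for $n\ge1$, with the following properties.

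1. It is undecidable, given $n$, whether $(\mathit{start},x_n)$ reaches $(\mathit{stop},0)$.
2. Whenever it does, some such computation stays in $[-K,K]$.

*Proof.* Fix a two-counter machine whose halting on input $(n,0)$ is undecidable [14]. Convert it into a nondeterministic program with three *integer* counters. Each instruction either adds a vector $v\in\{-1,0,1\}^3$, or blocks unless a specified counter is zero.

This is possible because nonnegativity can be checked after each decrement. Move any number of units to the third counter, test the original counter for zero, move any number back, and test the third counter for zero.

**Encoding.** For $e=(e_0,\dots,e_4)\in\mathbb Z^5$, put
$$[e]=3^{e_0}\,5^{e_1}\,7^{e_2}\,11^{e_3}\,(13/16)^{e_4}.$$
The coordinates of $e$ are the valuations of $[e]$ at $3,5,7,11,13$. Let $\mathbf 1=(1,1,1,1,1)$, $\tau=[\mathbf 1]>1$ and $\kappa=(16/13)^3<2$.

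We view the register as $x=S/[e]$, where $e\in3\mathbb Z^5$ is a *position* and $S$ is a signed sum of *markers*. There are two operations.

- A *move by $\delta\in3\mathbb Z^5$* is the map $x\mapsto x/[\delta]$. It adds $\delta$ to $e$.
- *Dropping a $j$-marker*, for $j\in\{1,2,3\}$, is the map $x\mapsto x\pm\tau^j$, with either sign. It adds $\pm[e+j\mathbf 1]$ to $S$. We call $e+j\mathbf 1$ the marker's *exponent*.

A *$v$-step* is a move by $(6,\,6+3v_1,\,6+3v_2,\,6+3v_3,\,3)$, followed by any number of moves by $(0,0,0,0,3)$. It increases every coordinate by at least $3$.

Call a position *balanced* if $1\le[e]<\kappa$. The first four coordinates determine exactly one balanced position. The first move of a $v$-step increases $[e]$, and each later move divides $[e]$ by $\kappa$. So a $v$-step from a balanced position can always end at a balanced position.

Let $e^*$ be the balanced position with first four coordinates $-n(6,9,6,6)$. All five of its coordinates are at most $-3$. Define
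$$c_j(e)=\tfrac13\big((e_j-e_0)-(e^*_j-e^*_0)\big)\qquad(j=1,2,3).$$
A $v$-step adds $v$ to $(c_1,c_2,c_3)$. This vector is zero at $e^*$, and equals $(n,0,0)$ at position $0$.

We start at position $0$, with one marker of each type already dropped at $e^*$. That is,
$$x_n=(\tau+\tau^2+\tau^3)[e^*].$$

**The machine.** It makes four passes and then stops.

- *Pass 0* follows the program's control graph to its halting state. For "add $v$" it makes a $v$-step. For a zero test of counter $j$ it makes a $0$-step and drops a $j$-marker, without checking anything.
- *Pass $j$*, for $j=1,2,3$, first makes any number of moves by $\pm3$ times a unit vector, and drops a $j$-marker. It then makes any number of $v$-steps with $v_j=0$, each optionally followed by dropping a $j$-marker.

Thus $c_j$ has the same value at all positions where pass $j$ drops a marker.

**Soundness.** Suppose the final register is $0$, so that $S=0$. Let $C_0$ be the set of exponents of the initial markers and those of pass 0. Let $C_j$ be the set of exponents from pass $j$. Each of these four sets is a chain that increases strictly in all five coordinates. Every coordinate of a $j$-marker's exponent is congruent to $j$ modulo $3$.

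Delete all pairs of markers with equal exponents and opposite signs, and suppose some markers remain. Since they sum to zero, the minimum of each coordinate is attained at least twice among them. Markers from the same chain cannot tie. Neither can markers of different types.

So every coordinate minimum is attained by the same two markers and no others. These are the first remaining $a\in C_0$ and the first remaining $b\in C_j$, where $j$ is the type of $a$. Hence $a=b$. The two signs agree, since the pair was not deleted. But then $S$ has the same $3$-adic valuation as $2[a]$, contradicting $S=0$.

Therefore all markers cancel in pairs, and $C_j$ is exactly the set of $j$-marker exponents in $C_0$. So at every zero test of counter $j$ in pass 0, we have $c_j=c_j(e^*)=0$. All tests were correct, and the program halts.

**Completeness and boundedness.** Suppose the program halts. Let pass 0 follow a halting computation, ending each step at a balanced position. Every marker then has absolute value below $2\tau^3$. Choose each sign opposite to the running sum of the markers of the same type, and arbitrarily if that sum is zero. These running sums stay in $[-2\tau^3,2\tau^3]$.

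Regard pass 0 as preceded by $n$ steps with $v=(1,0,0)$, leading from $e^*$ to $0$. Pass $j$ first travels to $e^*$, changing the first four coordinates one move at a time and rebalancing after each move. There it cancels the initial $j$-marker. It then repeats all the steps of pass 0, including the $n$ initial ones, with $v_j$ replaced by $0$. It ends each step at a balanced position.

Whenever pass 0 dropped a $j$-marker, counter $j$ was zero. At those moments the two passes agree in the first four coordinates, and hence, by balance, in the fifth. So pass $j$ can cancel that marker. The final sum is $0$.

Throughout, $|S|\le12\tau^3$, and $[e]$ is bounded below by a positive constant independent of $n$. This gives $K$. ∎

**Proof of Theorem 2.** Represent the register value $x$ by the energy $w=x+K$. Nodes of the register machine become locations with invariant $c=0$. Choose $U\ge2K$ such that $U\ge2K\mu$ for every slope $\mu$ of the machine.

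For an edge labelled $x\mapsto\mu x+\nu$, put $a=2K$ and $b=2K\mu$. Use the following gadget, similar in spirit to the multiplication modules used for games in [4].

1. Enter a location of rate $-a$.
2. Take an unguarded, non-resetting edge with update $+U$ to a location of rate $-b$.
3. At $c=1$, take a resetting edge with update $b-U+\nu+(1-\mu)K$ to the target node.

The edge in item 2 can be taken only at energy $0$, hence at time $w/a$. At time $1$ the energy is
$$U-b(1-w/a)=U-b+\mu w.$$
After the last update it is $\mu x+\nu+K$. So every traversal of the gadget computes the affine map exactly. A traversal exists whenever both $x$ and $\mu x+\nu$ lie in $[-K,K]$.

From *stop*, add two consecutive edges at $c=0$, with updates $-K$ and $+U$, leading to the target location. They can both be taken exactly when $x=0$.

By Proposition 8, reachability from $w_0=x_n+K$ is undecidable. A fixed rescaling of the energy makes all constants of the automaton integers. ∎

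## 8. What is not settled

We do not decide the plain infinite-run problem when loose edges are allowed. That extension lies outside the model of [4], and it is at least as hard as the target discounted-sum problem, left open in [2].

Indeed, let $t$ and $0<\lambda<1$ be rational. There are digits $a_i\in\{0,1\}$ with $\sum_{i\ge0}a_i\lambda^i=t$ exactly when the two maps $x\mapsto(x-a)/\lambda$, for $a\in\{0,1\}$, admit a bounded infinite orbit from $t$. Any such orbit stays in $[0,1/(1-\lambda)]$, so the gadget above expresses this question.

## References

1. G. Bacci, P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey, P.-A. Reynier. Optimal and robust controller synthesis using energy timed automata with uncertainty. FM 2018. arXiv:1805.00847.
2. U. Boker, T. A. Henzinger, J. Otop. The target discounted-sum problem. LICS 2015.
3. P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey. Timed automata with observers under energy constraints. HSCC 2010.
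4. P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey, J. Srba. Infinite runs in weighted timed automata with energy constraints. FORMATS 2008.
5. P. Bouyer, N. Markey, M. Randour, K. G. Larsen, S. Laursen. Average-energy games. arXiv:1512.08106.
6. S. Dziadek, U. Fahrenberg, P. Schlehuber-Caissier. ω-regular energy problems. arXiv:2205.04392.
7. Z. Ésik, U. Fahrenberg, A. Legay, K. Quaas. Kleene algebras and semimodules for energy problems. arXiv:1307.0635.
8. J. Fearnley, M. Jurdziński. Reachability in two-clock timed automata is PSPACE-complete. *Information and Computation* 243, 2015.
9. J. Ferrante, C. Rackoff. A decision procedure for the first order theory of real addition with order. *SIAM Journal on Computing* 4, 1975.
10. S. Jaax, S. Kiefer. On affine reachability problems. MFCS 2020. arXiv:1905.05114.
11. M. Lohrey, B. Steinberg, G. Zetzsche. Rational subsets and submonoids of wreath products. *Information and Computation* 243, 2015.
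12. G. S. Lueker, N. Megiddo, V. Ramachandran. Linear programming with two variables per inequality in poly-log time. *SIAM Journal on Computing* 19, 1990.
13. N. Markey. *Verification of Embedded Systems: Algorithms and Complexity.* Habilitation thesis, ENS Cachan, 2011.
14. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
15. M. A. A. Mousa, S. Schewe, D. Wojtczak. Optimal control for multi-mode systems with discrete costs. FORMATS 2017.
16. K. Quaas. On the interval-bound problem for weighted timed automata. LATA 2011.
17. T. Quartz, I. O. Shevchenko, H. De Sterck, J. Liu. Mortality is undecidable for 2×2 integer matrices. arXiv:2611.06562, 2026.
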